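\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Isomorphic type of Hardy spaces of Dirichlet series]{The isomorphic type of the Hardy spaces\\ of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for infinite tensor powers of a large class of subspaces of $L^p$, $1<p<\infty$: the tensor power is either all of $L^p$, or it is isomorphic to the Hardy space $\Hp^p$ of Dirichlet series. One unitary operator gives the isomorphism for all $p$. In particular, $\Hp^p$ is isomorphic to the infinite tensor power of a hyperplane, and to the Hardy space of any infinite product of balls.
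\end{abstract}

\keywords{Dirichlet series, Hardy spaces, infinite tensor products, Riesz projection, isomorphic classification}
\subjclass[2020]{Primary 30B50; Secondary 42B30, 46B03, 46E30}

\maketitle

\section{Introduction}

The Hardy space $\Hp^p$ is the completion of the Dirichlet polynomials $f(s)=\sum a_nn^{-s}$ with respect to
\[
\norm{f}_{\Hp^p}^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\,dt .
\]
It goes back to \cite{hls} for $p=2$ and to \cite{bayart} for other exponents. With $p_j$ the $j$th prime, the Bohr lift $z_j=p_j^{-s}$ identifies $\Hp^p$ with the space $H^p(\T^\infty)$ of those $f\in L^p(\T^\infty)$ for which $\hat f(\nu)=0$ as soon as some $\nu_j$ is negative. Thus $\Hp^p$ is the infinite tensor power of $H^p(\T)$. Throughout, $1<p<\infty$.

In finitely many variables no new Banach space arises, since $H^p(\T^d)$ is isomorphic to $L^p$ by the theorem of Boas \cite{boas}. On $\T^\infty$ the Riesz projection $P_+$ is unbounded for $p\neq2$, and the linear structure of $\Hp^p$ is much less clear. Aleman, Olsen and Saksman \cite{aos} showed that the monomials form a Schauder basis, and asked whether there is an unconditional one. Ma, Lu and Zu \cite{mlz} recently proved that there is none for $p\ne2$, so that $\Hp^p$ is not isomorphic to $L^p$. One is left to ask which space $\Hp^p$ is, and which features of analytic functions determine it.

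We show that analyticity plays almost no role. Deleting a single frequency in each variable already produces the same space:
\begin{equation}\label{eq:intro}
\Hp^p\cong\big\{f\in L^p(\T^\infty):\ \hat f(\nu)=0\text{ whenever }\nu_j=-1\text{ for some }j\big\}.
\end{equation}
More generally, let $P$ be an orthogonal projection which fixes the constants, is bounded on every $L^p$, and commutes with continuous functions modulo compact operators. Then the infinite tensor power of its range is isomorphic to a complemented subspace of $\Hp^p$. If $P$ is not the identity and its range contains the powers of an inner function, then the tensor power is isomorphic to $\Hp^p$ itself.

Section \ref{sec:statement} contains the precise statement, and Section \ref{sec:proof} the proof. In Section \ref{sec:consequences} we derive \eqref{eq:intro} and other examples, discuss the relation to earlier work, and list some questions.

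\section{Tensor products of projections}\label{sec:statement}

We begin with terminology. Probability spaces are standard, and in a finite one every point has positive mass. A \emph{projection} is an orthogonal projection on a complex space $L^2(\Omega)$. It is \emph{unital} if it fixes the constants, and \emph{finite} if $\Omega$ is finite.

For $T:L^2(\Omega)\to L^2(\Omega')$, let $\norm{T}_p$ be its norm as an operator between the $L^p$ spaces. We call $T$ \emph{tame} if $\norm{T}_p<\infty$ for all $1<p<\infty$. For $q>2$ we put $\norm{T}_{[q]}=\sup_{q'\le p\le q}\norm{T}_p$. Recall that $\norm{T^*}_p=\norm{T}_{p'}$, that $\norm{S\otimes T}_p\le\norm{S}_p\norm{T}_p$ by Fubini's theorem, and that $T$ acts on $L^p(\ell^2)$ with norm $\norm{T}_p$ by the Marcinkiewicz--Zygmund theorem. The Riesz--Thorin theorem gives
\begin{equation}\label{eq:rt}
\norm{T_n}_2\to0\ \text{ and }\ \sup_n\norm{T_n}_p<\infty\text{ for all }p
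\quad\Longrightarrow\quad\norm{T_n}_{[q]}\to0 .
\end{equation}
Compactness always refers to $L^2$, unless we say otherwise.

For projections $P$ and $Q$, not necessarily tame, write $P\preceq Q$ if $WP=QW$ for a tame $L^2$-isometry $W$. Write $P\simeq Q$ if $W$ can be taken unitary. Let $X^p(P)$ be the closure in $L^p$ of $L^p\cap\ran P$. Such a $W$ maps $X^p(P)$ into $X^p(Q)$, and its left inverse $W^*$ maps $X^p(Q)$ into $X^p(P)$. Hence $P\preceq Q$ makes $X^p(P)$ isomorphic to a complemented subspace of $X^p(Q)$, and $P\simeq Q$ makes the two spaces isomorphic, for all $p$ at once.

If $P_n$ are unital projections on $\Omega_n$, then $\bigotimes P_n$ is the projection on $\prod\Omega_n$ which acts as $P_1\otimes\dots\otimes P_N$ on functions of the first $N$ variables. When the $P_n$ are tame, martingale convergence shows that $X^p(\bigotimes P_n)$ consists of the $f\in L^p$ fixed by every $P_n$ acting in the $n$th variable. In particular, $P_+$ is the infinite tensor power of the Riesz projection on $\T$, and $X^p(P_+)=H^p(\T^\infty)$.

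Let $\Omega$ be a compact metric space with a Borel probability measure. A projection $P$ on $L^2(\Omega)$ is \emph{pseudolocal} if it is tame and unital, and if its commutator with multiplication by any continuous function is compact. An \emph{inner function} for $P$ is a function $u$ with $|u|=1$ such that $u^k\in\ran P$ for all $k\ge1$ and $u^k\to0$ weakly in $L^2$. The Riesz projection on $\T$ is pseudolocal and has the inner function $z$.

\begin{theorem}\label{thm:main}
Let $P_1,P_2,\dots$ be pseudolocal projections.
\begin{enumerate}
\item[(a)] We have $\bigotimes P_n\preceq P_+$. Hence $X^p(\bigotimes P_n)$ is isomorphic to a complemented subspace of $\Hp^p$.
\item[(b)] Suppose that infinitely many $P_n$ are equal to a projection $P\ne I$ which has an inner function. Then $\bigotimes P_n\simeq P_+$. Hence a single unitary operator maps $X^p(\bigotimes P_n)$ isomorphically onto $\Hp^p$ for every $1<p<\infty$.
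\end{enumerate}
\end{theorem}

The proof needs embeddings that can be multiplied together infinitely often. A \emph{substitution} is an operator $Vf=\phi\cdot(f\circ\pi)$, where $\pi$ is measure preserving and $|\phi|=1$. It is isometric on every $L^p$. We say that $P$ is \emph{modelled on} a class $\mathcal Q$ of projections if, for all $q>2$ and $\eps>0$, there are $Q\in\mathcal Q$, a substitution $V$ and a tame isometry $W$ with
\[
WP=QW\qquad\text{and}\qquad\norm{W-V}_{[q]}\le\eps .
\]
Compositions and tensor products of substitutions are substitutions. Models may therefore be built in stages, and the factors of a finite tensor product may be treated separately.

\begin{lemma}\label{lem:normalise}
\textup{(i)} Let $K$ be tame and compact, and let $\lambda\neq0$. If $\lambda-K$ is invertible on $L^2$, then its inverse is tame.

\textup{(ii)} Let $V$ be a substitution and $W_0$ a tame operator with $W_0P=QW_0$. Suppose that $W_0-V$ is compact and $\norm{W_0-V}_{[q]}\le\eta\le1/10$. Then $W=W_0(W_0^*W_0)^{-1/2}$ is a tame isometry with $WP=QW$ and $\norm{W-V}_{[q]}\le4\eta$.
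\end{lemma}

\begin{proof}
Let $E_n$ be the conditional expectations of an increasing, generating sequence of finite partitions. Applying \eqref{eq:rt} to $K-E_nK$, we see that $K$ is compact on every $L^p$. For $p\ge2$, the operator $\lambda-K$ is injective on $L^p\subset L^2$, and hence invertible. For $p<2$, pass to adjoints. This proves (i).

In (ii), the operator $K=I-W_0^*W_0$ is tame and compact, commutes with $P$, and satisfies $\norm{K}_{[q]}\le2\eta+\eta^2$. By (i), its spectral radius on each $L^p$ is less than $1$. The binomial series for $(I-K)^{-1/2}$ therefore converges on each $L^p$, and $\norm{(I-K)^{-1/2}-I}_{[q]}\le\norm{K}_{[q]}$. The claims follow.
\end{proof}

For a finite projection $P$, this gives a simple criterion. Fix bases of $\ran P$ and $\ker P$. It suffices to find $Q\in\mathcal Q$ and $V$ such that the images of the first basis are arbitrarily close in $L^q$ to functions in $\ran Q$, and those of the second to functions in $\ker Q$, the approximating functions lying in every $L^s$, $s<\infty$. Indeed, these functions define $W_0$.

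\section{Proof of the theorem}\label{sec:proof}

The proof has three parts. We first embed every tensor product of unital finite projections in $P^{\otimes\infty}$. Next, we embed every tensor product of pseudolocal projections in a tensor product of finite ones. Finally, we turn embeddings in both directions into an equivalence.

In Propositions \ref{prop:finite} and \ref{prop:product}, $P\ne I$ is a pseudolocal projection on $\Omega$ with an inner function $u$.

\begin{proposition}\label{prop:finite}
Every finite projection is modelled on $\{P^{\otimes M}:M\ge1\}$.
\end{proposition}

\begin{proof}
Let $F$ be the finite space and $E\subset L^2(F)$ the range of the projection. We replace it by simpler projections in four steps, and model the simplest ones in the fifth.

\emph{Step 1: a unimodular basis.} On $F\times\{1,2\}$, let $E'$ consist of the $h$ with $h(\cdot,1)+h(\cdot,2)\in E$. The substitution $f\mapsto f\otimes1$ maps $E$ into $E'$ and $E^\perp$ into $E'^\perp$. Each $f\in E$ with $|f|\le1$ is the mean of the two components of a unimodular $h\in E'$. These functions, together with the unimodular functions of the form $(v,-v)$, span $E'$. So we may assume that $E$ has a basis $e_1,\dots,e_k$ of unimodular functions, with $k\ge1$.

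\emph{Step 2: a permutation invariant subspace.} Let $N=1+kL$, and label the coordinates of $F^N$ by $x_0$ and $x_{j,l}$, where $j\le k$ and $l\le L$. Let $Y\subset L^2(F^N)$ consist of the functions annihilated by antisymmetrisation in every set of $k+1$ variables. Put
\[
Vf=\phi\cdot f(x_0),\qquad\phi=\prod_{j,l}e_j(x_{j,l}).
\]
If $f\in E$, then $Vf\in E^{\otimes N}\subset Y$, because $\dim E=k$.

Now let $f\perp E$. Antisymmetrise $Vf$ in $x_0,x_{1,l_1},\dots,x_{k,l_k}$. The result lies in $Y^\perp$, and up to a constant it is $\phi$ times the determinant with rows
\[
(f,e_1,\dots,e_k)(x_0)\quad\text{and}\quad\overline{e_j(x_{j,l_j})}\,(f,e_1,\dots,e_k)(x_{j,l_j}),\quad 1\le j\le k .
\]
Averaging over $l_1,\dots,l_k$ replaces each of the last $k$ rows by its mean over $l_j$. As $L\to\infty$, this mean tends boundedly and in probability to $(0,\langle e_1,e_j\rangle,\dots,\langle e_k,e_j\rangle)$. The averaged determinant is thus $f(x_0)\det(\langle e_i,e_j\rangle)+o(1)$ in $L^q$. The Gram determinant is non-zero, so $Vf$ is close to $Y^\perp$. It remains to model the projection onto $Y$.

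\emph{Step 3: one linear condition, repeated.} Let $\rho$ be the representation of the symmetric group $\Gamma=S_N$ on $L^2(F^N)$ by permutation of the variables. Let $K\subset\Gamma$ be the group of permutations of the first $k+1$ variables, let $\chi$ be the sign character, and put $A=|K|^{-1}\sum_{g\in K}\chi(g)\rho(g)$. Then $Y=\bigcap_{h\in\Gamma}\ker A\rho(h)$, and both $Y$ and $Y^\perp$ are invariant under $\rho$. By finite dimensionality there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
\frac1{|\Gamma|}\sum_{h\in\Gamma}\norm{(I-A)\rho(h)f}_2^2\le(1-\delta)\norm{f}_2^2,\qquad f\in Y^\perp .
\end{equation}
Let $J$ be the projection of $L^2(K)$ onto $\chi^\perp$. On $F^N\times(\Gamma\times K)^m$ consider $Q=I\otimes(I\otimes J)^{\otimes m}$ and the substitution
\[
Vf=\rho(g_m)\rho(h_m)\cdots\rho(g_1)\rho(h_1)f,\qquad h_b\in\Gamma,\quad g_b\in K .
\]
Applied to the function $g\mapsto\rho(g)$, the projection $J$ gives $\rho(g)-\chi(g)A=\rho(g)(I-A)$. Hence
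\[
QVf=\rho(g_m)(I-A)\rho(h_m)\cdots\rho(g_1)(I-A)\rho(h_1)f .
\]
For $f\in Y$ this equals $Vf$. For $f\in Y^\perp$, its $L^2$ norm is at most $(1-\delta)^{m/2}\norm{f}_2$ by \eqref{eq:gap}. Its supremum is bounded independently of $m$, since the factors are contractions of the fixed space $L^2(F^N)$. So $\norm{QVf}_q\to0$, and $Vf$ is close to $\ker Q$. It remains to model $J$ and the identity on finite spaces.

\emph{Step 4: the discrete cube.} On $\{\pm1\}^r$, let $w(x)=x_1\cdots x_r$, and let $B_r$ be the projection onto $w^\perp$. For large $r$, choose $\kappa:\{\pm1\}^r\to K$ with $\chi\circ\kappa=w$, such that the size of each fibre differs from $2^r/|K|$ by at most $1$. Then
\[
Vf(x,y)=f(\kappa(x)y),\qquad x\in\{\pm1\}^r,\quad y\in\ker\chi,
\]
is a substitution, and $V\chi=w$. If $f\perp\chi$, the mean over $x$ of $w(x)Vf(x,y)$ differs from $|K|^{-1}\sum_g\chi(g)f(gy)=0$ by at most $2^{-r}|K|\norm{f}_\infty$. Thus $J$ is modelled on the projections $B_r\otimes I$. It remains to model $B_r$ and the identity on finite spaces.

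\emph{Step 5: passage to $P$.} We record three facts about $P$. First, $\Omega$ has no atoms, since $u^n\to0$ weakly. Second,
\begin{equation}\label{eq:free}
\norm{(I-P)(gu^n)}_q\to0\quad(n\to\infty),\qquad g\in L^\infty(\Omega).
\end{equation}
For continuous $g$ we have $(I-P)(gu^n)=[g,P]u^n\to0$ in $L^2$. This extends to bounded $g$ by approximation, and to $L^q$ because $P$ is tame. Third, there are functions $\phi,\psi$, lying in every $L^s$, with
\begin{equation}\label{eq:test}
|\phi|=1,\qquad P\psi=P\phi,\qquad\norm{\psi}_q<1 .
\end{equation}
Indeed, take a non-zero $a=(I-P)g$ with $g$ bounded, write $a=|a|\phi$, and let $\psi=\phi-ta$. The derivative of $\norm{\psi}_q^q$ at $t=0$ is $-q\norm{a}_1$, so a small $t>0$ will do.

By \eqref{eq:free}, the identity on a finite space is modelled on $P$: take $Vf=u^n\cdot(f\circ\kappa)$, where $\kappa$ is a measure preserving map from $\Omega$ to that space.

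For $B_r$, we first approximate a random sign. On $\T^d$ put $y_j=d^{-1/2}\operatorname{Re}z_j$, $S=\sum y_j$ and $\gamma=\sgn\sin S$. Then $\gamma$ takes the values $\pm1$ with equal probability. By the central limit theorem, $\gamma$ is close in $L^q$ to $\sigma(S)$ for all large $d$, where $\sigma$ is a fixed Fej\'er mean of $\sgn\sin$ of high order. For fixed real $t$, the product
\[
\prod_j(1+ity_j)=\exp\Big(itS+\frac{t^2}2\sum_jy_j^2+O(d^{-1/2})\Big)
\]
is bounded by $e^{t^2/2}$, and $\sum y_j^2\to1/2$ in probability. Hence
\[
\Big\|e^{itS}-e^{-t^2/4}\prod_j(1+ity_j)\Big\|_q\to0 .
\]
So, for large $d$, the function $\gamma$ is as close as we wish in $L^q$ to a polynomial with spectrum in $\{-1,0,1\}^d$. Since $\gamma$ has mean zero, we may omit the constant term.

Fix such a $d$, and map $\T^{r\times d}$ to $\{\pm1\}^r$ by applying $\gamma$ to each row. The Walsh function $\prod_{i\in D}x_i$ is then close in $L^q$ to a linear combination of monomials $z^\alpha$, where $\alpha\in\{-1,0,1\}^{r\times d}$ has its non-zero rows exactly in $D$. It therefore suffices to find a substitution $V$ on $L^2(\T^{r\times d})$, and a tensor power $Q$ of $P$, with the following property for these finitely many $\alpha$: the function $Vz^\alpha$ is arbitrarily close to $\ran Q$ if $\alpha$ has a zero row, and to $\ker Q$ otherwise.

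Let $\mathcal L$ be the set of $r\times d$ matrices having exactly one non-zero entry, equal to $\pm1$, in each row. The integers $k_\ell=r-\langle\ell,\alpha\rangle$, $\ell\in\mathcal L$, are non-negative. One of them vanishes if and only if $\alpha$ has no zero row. Take independent variables $\omega$ and $\omega_{\ell,i}$ in $\Omega$, where $\ell\in\mathcal L$ and $i\le m$, and let $Q$ be the corresponding tensor power of $P$. Let $\kappa:\Omega\to\T^{r\times d}$ be measure preserving, put $\tau_\ell=\prod_iu(\omega_{\ell,i})^n$, and define
\[
Vf=u(\omega)^n\prod_{\ell,i}\phi(\omega_{\ell,i})\prod_\ell\tau_\ell^r\cdot f\Big(\kappa(\omega)\prod_\ell\tau_\ell^{-\ell}\Big).
\]
Here $\tau_\ell^{-\ell}\in\T^{r\times d}$ is formed entry by entry. This is a substitution, and
\[
Vz^\alpha=(u^n\kappa^\alpha)\otimes\bigotimes_\ell\big(\phi u^{nk_\ell}\big)^{\otimes m}.
\]
If some $k_\ell=0$, the corresponding factor is $\phi^{\otimes m}$. By \eqref{eq:test}, it lies within $\norm{\psi}_q^m$ of $\phi^{\otimes m}-\psi^{\otimes m}\in\ker P^{\otimes m}$. The other factors are unimodular, so $Vz^\alpha$ lies within $\norm{\psi}_q^m$ of $\ker Q$. If all $k_\ell\ge1$, then by \eqref{eq:free} every factor approaches $\ran P$ as $n\to\infty$. We finish by taking first $m$ and then $n$ large.
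\end{proof}

The infinite product of the unimodular weights in these models need not converge. We avoid it by treating each martingale difference separately.

\begin{proposition}\label{prop:product}
If $R_1,R_2,\dots$ are unital finite projections, then $\bigotimes R_n\preceq P^{\otimes\infty}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:finite}, there are substitutions $V_n$ and tame isometries $W_n$ with $W_nR_n=P^{\otimes M_n}W_n$ and $\norm{W_n-V_n}_{[n+2]}\le2^{-n}$. For each fixed $p$, the numbers $\eps_n=\norm{W_n-V_n}_p$ are then summable.

Split the variables of $\Omega^\infty$ into blocks of lengths $M_1,M_2,\dots$ and a further sequence $\omega_0,\omega_1,\dots$. Let $v$ be $u-\int u$, normalised in $L^2$. It is bounded, has mean zero, and lies in $\ran P$. Let $\Delta_nf$ be the martingale differences of $f$ with respect to its variables, with $\Delta_0f=\int f$. Define
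\[
Wf=\sum_{n\ge0}v(\omega_n)\,(W_1\otimes\dots\otimes W_n)\Delta_nf ,
\]
where $W_j$ takes values in functions of the $j$th block. The terms are orthogonal, so $W$ is an isometry. Since the $R_j$ are unital, $\bigotimes R_j$ commutes with each $\Delta_n$. Hence $W$ intertwines $\bigotimes R_j$ with $P^{\otimes\infty}$.

By Khintchine's inequality in the variables $\omega_n$, the norm $\norm{Wf}_p$ is dominated by the $L^p(\ell^2)$ norm of the sequence $((W_1\otimes\dots\otimes W_n)\Delta_nf)_n$. Write
\[
\bigotimes_{i\le n}W_i=\bigotimes_{i\le n}V_i+\sum_{j\le n}\Big(\bigotimes_{i<j}W_i\Big)\otimes(W_j-V_j)\otimes\Big(\bigotimes_{j<i\le n}V_i\Big).
\]
For fixed $j\ge0$, apply the substitutions $V_i$, $j<i\le n$, to the terms $\Delta_nf$, $n\ge j$. This does not change the joint distribution of their moduli. For $j\geq1$, what remains to be applied is one operator, independent of $n$, of norm at most $\eps_j\prod_{i<j}(1+\eps_i)$. Summing over $j$, we get
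\[
\norm{Wf}_p\le C_p\prod_j(1+\eps_j)\,\Big\|\Big(\sum_n|\Delta_nf|^2\Big)^{1/2}\Big\|_p\le C_p'\norm{f}_p ,
\]
by Burkholder's square function inequality \cite{burkholder}.
\end{proof}

We turn to the second part. Here $P$ is an arbitrary pseudolocal projection on $(\Omega,\mu)$. The next lemma splits off a finite factor which carries nearly all of a prescribed finite set of functions.

\begin{lemma}\label{lem:split}
Let $q>2$, $\eps>0$, and let $\mathcal G\subset L^2(\Omega)$ be finite. There are a unital projection $R$ on a finite space $F$, pseudolocal projections $Q_1,\dots,Q_k$, and a tame isometry $W$ such that
\[
W1=1,\qquad WP=(R\otimes Q_1\otimes\dots\otimes Q_k)W,\qquad\norm{W}_{[q]}\le1+\eps,
\]
and such that $Wg$ is within $\eps$ of $L^2(F)$, in the $L^2$ norm, for each $g\in\mathcal G$.
\end{lemma}

\begin{proof}
We pass through an intermediate class. Let $C$ be a finite probability space with a unital projection $R$. For $c\in C$, let $P_c$ be a pseudolocal projection on $(\Omega,\mu_c)$. Give $C\times\Omega$ the probability measure under which $y$ has law $\mu_c$ given $c$, and let $\E$ be the conditional expectation given $c$. We call
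\[
\Pi=R\E+N,\qquad N=P_c(I-\E),
\]
a \emph{fibred} projection; here $P_c$ acts in $y$ on the fibre over $c$.

\emph{Step 1: a change of weight.} Let $\psi>0$ be continuous, and let $P_\psi$ be the projection of $L^2(\psi\mu)$ onto $\ran P$. The adjoint of $P$ in this space is $\psi^{-1}P\psi$. So $A=P-\psi^{-1}P\psi$ is skew-adjoint there, as well as tame and compact, and we have the Kerzman--Stein identity $P_\psi(I+A)=P$; compare \cite{ks}. By Lemma \ref{lem:normalise}(i), $P_\psi=P(I+A)^{-1}$ is tame, and $P_\psi-P=-P_\psi A$ is compact. In particular, $P_\psi$ is pseudolocal for the normalised measure $\psi\mu$.

\emph{Step 2: separating low and high frequencies.} With $E_n$ as in the proof of Lemma \ref{lem:normalise}, put
\[
S_n=PE_nP+(I-P)E_n(I-P).
\]
These operators are self-adjoint and of finite rank, commute with $P$, fix the constants, and tend strongly to $I$. Moreover, $\sup_n\norm{S_n}_p<\infty$ for each $p$.

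Fix $n$ and $\eta>0$. The space $G=\ran S_n$ is finite dimensional and $P$-invariant. It contains $1$ and is contained in every $L^s$. Take a continuous partition of unity whose members have supports of small diameter, and mix it with a small constant to obtain a strictly positive one, $(\psi_c)_{c\in C}$. Give $C\times\Omega$ the measure $\psi_c(y)\,d\mu(y)$, and let $Vf(c,y)=f(y)$. By approximation with continuous functions, we may choose the partition so that $Vg-\E Vg$ is as small as we please, in $L^2$ for $g\in\mathcal G$ and in $L^q$ for $g$ in the unit ball of $G$.

Let $\Theta:G\to L^2(C)$ be the isometric factor in the polar decomposition of $\E V|_G$. It is close to $V|_G$ as a map into $L^q$, so we may assume that $\norm{(\Theta-V)S_n}_{[q]}\le\eta$. Also $\Theta1=1$, since $\E V$ preserves constants and integrals. Let $R$ be the projection onto $\Theta(PG)$, let $P_c=P_{\psi_c}$, and let $\Pi$ be the resulting fibred projection. Then $\Pi\Theta=\Theta P$ on $G$.

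By Step 1, $\Pi V-VP$ is tame and compact. The operator
\[
H=\Pi VP+(I-\Pi)V(I-P)=V+(\Pi V-VP)(2P-I)
\]
satisfies $HP=\Pi H$, and $H-V$ is tame and compact. By \eqref{eq:rt}, there is $n'>n$ with $\norm{(H-V)(I-S_{n'})}_{[q]}\le\eta$. Put $T=\Theta S_n+H(I-S_{n'})$. Then $TP=\Pi T$, the difference $T-V$ is compact, and
\begin{equation}\label{eq:band}
\norm{T-V+V(S_{n'}-S_n)}_{[q]}\le2\eta .
\end{equation}
Moreover $T1=1$ and $T^*1=1$, because $\Theta$, $H$ and the $S_j$ preserve constants and integrals.

\emph{Step 3: averaging over the omitted band.} Perform Step 2 successively $L$ times, with $(n,n')=(n_i,n_{i+1})$, obtaining operators $T_1,\dots,T_L$. Take the disjoint union of the $L$ spaces, each with weight $1/L$. The direct sum of the $L$ projections is again a fibred projection $\Pi$. Let $W_0f=(T_if)_i$, and let $V$ still denote the substitution $f\mapsto f(y)$.

The differences $E_{n_{i+1}}-E_{n_i}$ are mutually orthogonal projections, so
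\[
\sum_i\norm{(S_{n_{i+1}}-S_{n_i})f}_2^2\le\norm{Pf}_2^2+\norm{(I-P)f}_2^2=\norm{f}_2^2 .
\]
Thus the operator $f\mapsto(V(S_{n_{i+1}}-S_{n_i})f)_i$ has $L^2$ norm at most $L^{-1/2}$, while its $L^p$ norm is at most $2\sup_n\norm{S_n}_p$. By \eqref{eq:rt} and \eqref{eq:band}, $\norm{W_0-V}_{[q]}$ is arbitrarily small when $L$ is large and $\eta$ is small. Lemma \ref{lem:normalise}(ii) now gives a tame isometry $W_1$, arbitrarily close to $V$ in $\norm{\cdot}_{[q]}$, with $W_1P=\Pi W_1$ and $W_11=1$.

\emph{Step 4: from a fibred projection to a tensor product.} Let $F=C\times\{1,\dots,m\}$. Take independent variables $y_{c,i}$ with laws $\mu_c$, one for each $(c,i)\in F$. With $\E_m$ denoting the mean over $i$, put
\[
R'=I-(I-R)\otimes\E_m,\qquad Q=R'\otimes\bigotimes_{(c,i)\in F}P_c .
\]
The projection $R'$ is unital. Define the substitution $V'h=h(c,y_{c,i})$, where $(c,i)$ is now the variable in $F$. Let $D=(I-R')V'N$ and $W_0'=V'-D$.

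We check that $W_0'\Pi=QW_0'$ on three subspaces which together span $L^2(C\times\Omega)$. If $h$ depends only on $c$, then $W_0'h=h$ and $Qh=Rh$. If $h\in\ran N$, then $V'h$ is fixed by $\bigotimes P_c$, and so $W_0'h=R'V'h\in\ran Q$. If $P_ch(c,\cdot)=0$ for all $c$, then $W_0'h=V'h$ is annihilated by $\bigotimes P_c$.

Let $(b_{cc'})$ be the matrix of $I-R$, and put $\lambda(c)=b_{cc}\in[0,1]$. We have
\[
Dh=\frac1m\sum_{c',i'}b_{cc'}\,(Nh)(c',y_{c',i'}).
\]
The terms have mean zero in different independent variables. So, in the inner product with $V'h'$, only the term $(c',i')=(c,i)$ survives. This gives $V'^*D=D^*D=m^{-1}\lambda N$, and hence $W_0'^*W_0'=I-m^{-1}\lambda N$. Consequently,
\[
W_2=W_0'\big(I+((1-\lambda/m)^{-1/2}-1)N\big)
\]
is a tame isometry with $W_2\Pi=QW_2$ and $W_21=1$. Since $\norm{D}_2\le m^{-1/2}$ and $\norm{D}_p\le\norm{I-R}_p\norm{N}_p$, it follows from \eqref{eq:rt} that $\norm{W_2-V'}_{[q]}\to0$ as $m\to\infty$.

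Finally, $W=W_2W_1$ is close in $\norm{\cdot}_{[q]}$ to the substitution $V'V$. For $g\in\mathcal G$, the function $V'Vg$ is close to $V'\E Vg\in L^2(F)$. The lemma follows, with $R'$ as the finite factor.
\end{proof}

\begin{proposition}\label{prop:discrete}
If $P_1,P_2,\dots$ are pseudolocal, then $\bigotimes P_n\preceq\bigotimes R_n$ for some sequence of unital finite projections $R_n$.
\end{proposition}

\begin{proof}
Consider first one pseudolocal projection $P$, and fix $q$ and $\eps$. Choose $\eps_n>0$ with $\prod(1+\eps_n)\le1+\eps$, and a dense sequence $(f_k)$ in $L^2(\Omega)$. Apply Lemma \ref{lem:split} to $P$, then to each of the resulting pseudolocal factors, and so on. After $n$ stages we have a tame isometry
\[
W^{(n)}=(I\otimes U_n)W^{(n-1)}:L^2(\Omega)\to L^2(F_1\times\dots\times F_n\times Z_n).
\]
Here $Z_0=\Omega$, $W^{(0)}=I$, and $U_n:L^2(Z_{n-1})\to L^2(F_n\times Z_n)$ is a finite tensor product of operators from the lemma. The isometry $W^{(n)}$ intertwines $P$ with the tensor product of unital finite projections $R_1,\dots,R_n$ and finitely many pseudolocal projections, the latter acting on the factors of $Z_n$.

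We can arrange that $\norm{U_n}_{[q+n]}\le1+\eps_n$, and that $W^{(n)}f_k$ is within $1/n$ of $L^2(F_1\times\dots\times F_n)$ for $k\le n$. For the latter, approximate $W^{(n-1)}f_k$ by a finite sum of products of functions of one variable, and put these functions in the sets $\mathcal G$.

Let $T_nf$ be the integral of $W^{(n)}f$ over $Z_n$. Each $U_n$ is an isometry fixing $1$, and so preserves integrals. Hence $(T_nf)$ is a martingale on $\prod F_n$, and $\norm{T_n}_p\le\prod_j\norm{U_j}_p<\infty$. Its limit $Wf$ defines a tame operator with $W1=1$ and $\norm{W}_{[q]}\le1+\eps$. Since $\norm{T_nf_k}_2\to\norm{f_k}_2$, it is an isometry. The projections on $Z_n$ are unital, so $T_nP=(R_1\otimes\dots\otimes R_n)T_n$. Therefore $WP=(\bigotimes R_n)W$.

Now choose such an operator $W_n$ for each $P_n$, with $\norm{W_n}_{[n+2]}\le1+2^{-n}$. As $W_n1=1$, the product $\bigotimes W_n$ is consistently defined on functions of finitely many variables. It extends to an isometry with $L^p$ norm at most $\prod\norm{W_n}_p<\infty$. It intertwines $\bigotimes P_n$ with a countable tensor product of unital finite projections.
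\end{proof}

The last part is Pe\l czy\'nski's decomposition method \cite{pelczynski}, carried out for all exponents together.

\begin{lemma}\label{lem:pel}
If $Q\preceq P_+$ and $P_+\preceq Q$, then $Q\simeq P_+$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the $L^2$ space on which $Q$ acts. Let $\mathcal M=L^2(\T^\infty;\ell^2)$, with $P_+$ acting in each coordinate. On $\mathcal M$, tameness refers to the norms of $L^p(\T^\infty;\ell^2)$, and on direct sums to the sum of the norms.

By Khintchine's inequality, $(f_n)\mapsto\sum z_{2n}f_n(z_1,z_3,\dots)$ is a tame isometry of $\mathcal M$ into $L^2(\T^\infty)$ which intertwines the projections. The hypotheses thus provide tame intertwining isometries $T:\mathcal M\to\mathcal K$ and $S:\mathcal K\to L^2(\T^\infty)$. Put $e=SS^*$, and let $\sigma:\mathcal M\oplus\mathcal M\to\mathcal M$ interlace two sequences. For $x=(x_n)\in\mathcal M$ and $y\in\mathcal K$, define
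\begin{align*}
U_1(x,y)&=\big(Sy+(I-e)x_1,\ ex_1+(I-e)x_2,\ ex_2+(I-e)x_3,\ \dots\big),\\
U_2(x,y)&=(I-TT^*)y+T\sigma(x,T^*y).
\end{align*}
These are tame intertwining unitaries from $\mathcal M\oplus\mathcal K$ onto $\mathcal M$ and $\mathcal K$, respectively. So $U_1U_2^*$ is such a unitary from $\mathcal K$ onto $\mathcal M$. The same argument applies with $P_+$ in place of $Q$, and we compose the two unitaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a), combine Proposition \ref{prop:discrete} with Proposition \ref{prop:product}, taking for $P$ the Riesz projection on $\T$.

For (b), apply Proposition \ref{prop:discrete} to $P_+$ and Proposition \ref{prop:product} to the given $P$. This yields $P_+\preceq P^{\otimes\infty}$. Adding dummy variables gives $P^{\otimes\infty}\preceq\bigotimes P_n$. Now use (a) and Lemma \ref{lem:pel}.
\end{proof}

\section{Some consequences and open problems}\label{sec:consequences}

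We first show that finitely many linear conditions in each variable always produce $\Hp^p$.

\begin{corollary}\label{cor:codim}
Let $a_1,\dots,a_k\in L^\infty[0,1]$ have mean zero, and suppose that they are not all zero. Then $\Hp^p$ is isomorphic to the space of $f\in L^p([0,1]^\infty)$ such that
\[
\int_0^1f(t_1,t_2,\dots)\,\overline{a_i(t_j)}\,dt_j=0\quad\text{a.e.},\qquad 1\le i\le k,\quad j\ge1 .
\]
\end{corollary}

\begin{proof}
The projection $P$ onto $\{a_1,\dots,a_k\}^\perp$ is pseudolocal, since $I-P$ has finite rank and a bounded kernel. By Lyapunov's convexity theorem, any measurable set can be split into two parts which halve both its measure and the integrals of all the $a_i$. Repeated bisection gives a uniformly distributed $u:[0,1]\to\T$ such that every function of $u$ is orthogonal to the $a_i$. This is an inner function for $P$, and Theorem \ref{thm:main}(b) applies.
\end{proof}

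Taking $a_1(t)=e^{-2\pi it}$ gives \eqref{eq:intro}. More generally, Theorem \ref{thm:main}(b) applies to the Fourier projection onto any proper subset of $\Z$ which contains $0$ and differs from $\Z$ or from $\{0,1,2,\dots\}$ by a finite set; a high power of $z$ is an inner function. The set $\{0,2,3,\dots\}$ shows, for instance, that the Dirichlet series in $\Hp^p$ supported on the powerful numbers form a space isomorphic to $\Hp^p$.

Next, let $\mathbb S_d$ be the unit sphere of $\C^d$ with its normalised surface measure. The Szeg\H{o} projection on $\mathbb S_d$ is bounded on every $L^p$ \cite[Chapter 6]{rudin}, and its commutators with continuous functions are compact \cite{coburn}. It is therefore pseudolocal.

\begin{corollary}\label{cor:balls}
For any positive integers $d_1,d_2,\dots$, the closure of the holomorphic polynomials in $L^p(\prod\mathbb S_{d_n})$ is isomorphic to $\Hp^p$.
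\end{corollary}

\begin{proof}
Let $Q$ be the tensor product of the Szeg\H{o} projections. Then $Q\preceq P_+$ by Theorem \ref{thm:main}(a). By \cite{aleksandrov,low}, each ball carries a holomorphic inner function $u_n$, and after a M\"obius transformation we may assume that $u_n(0)=0$. Then $u_n$ is uniformly distributed on $\T$, and its negative powers are orthogonal to the holomorphic functions. So $f\mapsto f(u_1,u_2,\dots)$ is a substitution showing that $P_+\preceq Q$. Apply Lemma \ref{lem:pel}.
\end{proof}

The Bergman projection of the disc is also pseudolocal \cite{zhu}. By Theorem \ref{thm:main}(a), the Bergman space of the infinite polydisc, which is one of the spaces of Dirichlet series studied in \cite{bl}, is thus isomorphic to a complemented subspace of $\Hp^p$.

Finally, the basis problem of \cite{aos} is settled for all the tensor powers in our class, and the two sides of the dichotomy are distinct.

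\begin{corollary}\label{cor:bases}
Let $P$ be pseudolocal with an inner function, and write $X^p=X^p(P^{\otimes\infty})$. If $P=I$, then $X^p=L^p$. Otherwise, there is an orthonormal system which is a Schauder basis of $X^p$ for all $1<p<\infty$, but $X^p$ has no unconditional basis for $p\ne2$.
\end{corollary}

\begin{proof}
Let $P\neq I$. The functions $n^{-s}$ form a Schauder basis of $\Hp^p$ \cite{aos}, and $\Hp^p$ has no unconditional basis for $p\neq2$ \cite[Theorem 1.1]{mlz}. Transport both statements by the unitary operator of Theorem \ref{thm:main}(b).
\end{proof}

The earlier result closest to Theorem \ref{thm:main} is in \cite[Section 3.1]{mlz}. It states that, for fixed $p$, each translation invariant subspace of $L^p$ of a finite abelian group is almost isometrically complemented in $\Hp^p$. Those embeddings use peak functions. They depend on $p$ and are far from substitutions, so they cannot be used in Proposition \ref{prop:product}. Both that argument and Step 5 of Proposition \ref{prop:finite} rely on the device of Konyagin, Queff\'elec, Saksman and Seip \cite{kqss} of turning each linear inequality on the frequencies into a new variable.

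Steps 2 and 3 of Proposition \ref{prop:finite} were suggested by two ideas from quantum information theory: comparing a state with many reference copies by permuting them \cite{lmr}, and strengthening a weak measurement by repetition \cite{mk}. The product $\prod(1+ity_j)$ is familiar from proofs of the central limit theorem. The averaging over scales in Lemma \ref{lem:split} is in the spirit of quasicentral approximate units \cite{arveson}.

Our method does not reach $p=1$, and it does not describe all complemented subspaces of $\Hp^p$. Nor does it decide the isomorphic type of a tensor power when there is no inner function.

\begin{question}
Are the Bergman space of the infinite polydisc, and the subspace of $\Hp^p$ spanned by the $n^{-s}$ with $n$ square-free, isomorphic to $\Hp^p$ for $p\ne2$?
\end{question}

\begin{question}
Does Corollary \ref{cor:balls} hold for $p=1$?
\end{question}

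\begin{thebibliography}{99}

\bibitem{aleksandrov} A.~B. Aleksandrov, \emph{The existence of inner functions in a ball}, Mat. Sb. \textbf{118} (1982), 147--163.

\bibitem{aos} A. Aleman, J.-F. Olsen and E. Saksman, \emph{Fourier multipliers for Hardy spaces of Dirichlet series}, Int. Math. Res. Not. IMRN (2014), no.~16, 4368--4378.

\bibitem{arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{bl} M. Bailleul and P. Lef\`evre, \emph{Some Banach spaces of Dirichlet series}, Studia Math. \textbf{226} (2015), 17--55.

\bibitem{bayart} F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{boas} R.~P. Boas, \emph{Isomorphism between $H^p$ and $L^p$}, Amer. J. Math. \textbf{77} (1955), 655--656.

\bibitem{burkholder} D.~L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

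\bibitem{coburn} L.~A. Coburn, \emph{Singular integral operators and Toeplitz operators on odd spheres}, Indiana Univ. Math. J. \textbf{23} (1973), 433--439.

\bibitem{hls} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.

\bibitem{ks} N. Kerzman and E.~M. Stein, \emph{The Cauchy kernel, the Szeg\"o kernel, and the Riemann mapping function}, Math. Ann. \textbf{236} (1978), 85--93.

\bibitem{kqss} S. Konyagin, H. Queff\'elec, E. Saksman and K. Seip, \emph{Riesz projection and bounded mean oscillation for Dirichlet series}, Studia Math. \textbf{262} (2022), 121--149.

\bibitem{lmr} S. Lloyd, M. Mohseni and P. Rebentrost, \emph{Quantum principal component analysis}, Nature Physics \textbf{10} (2014), 631--633.

\bibitem{low} E. L\o w, \emph{A construction of inner functions on the unit ball in $\C^p$}, Invent. Math. \textbf{67} (1982), 223--229.

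\bibitem{mlz} T. Ma, Y. Lu and C. Zu, \emph{Schauder bases and local unconditional structure in Hardy spaces of Dirichlet series}, preprint (2026), arXiv:2611.20559.

\bibitem{mk} H. Maassen and B. K\"ummerer, \emph{Purification of quantum trajectories}, in: Dynamics \& Stochastics, IMS Lecture Notes Monogr. Ser. \textbf{48} (2006), 252--261.

\bibitem{pelczynski} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{rudin} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.

\bibitem{zhu} K. Zhu, \emph{Operator theory in function spaces}, 2nd ed., Amer. Math. Soc., Providence, RI, 2007.

\end{thebibliography}

\end{document}
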